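\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Scattering of radial solutions to NLW\\ below the decay rate $(5-p)/(p+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the defocusing wave equation $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^3$ for $3\le p<5$. R.~Shen proved that a radial solution scatters if its energy, or only its inward energy, is finite with the weight $1+|x|^{\kappa_0}$, where $\kappa_0=\frac{5-p}{p+1}$. We extend this theorem to a two-parameter range of decay rates that goes below $\kappa_0$. In particular, a radial solution scatters whenever
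\[
 \int_{\Rm^3}(1+|x|^{\kappa_1})\left(|\nabla u_0|^2+|u_1|^2+|u_0|^{p+1}\right)dx<\infty
\]
for an explicit $\kappa_1(p)<\frac45\kappa_0(p)$. For the cubic equation the exponent drops from $1/2$ to $1-\sqrt{2/5}\approx0.368$. Away from the endpoint we obtain a polynomial rate of convergence. We also show, with no symmetry or decay assumption, that generic finite-energy solutions scatter.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $3\le p<5$. We consider real-valued solutions of
\[
 \left\{\begin{array}{ll}\partial_t^2u-\Delta u=-|u|^{p-1}u, & (x,t)\in\Rm^3\times\Rm;\\
 (u,u_t)|_{t=0}=(u_0,u_1).&\end{array}\right.\qquad(CP1)
\]
Data in the energy space $\mathcal X=(\dot H^1\cap L^{p+1})\times L^2$ give global solutions, which conserve
\[
 E=\int_{\Rm^3}\left(\frac12|\nabla u|^2+\frac12|u_t|^2+\frac1{p+1}|u|^{p+1}\right)dx.
\]
Write $\vec u=(u,u_t)$ and let $\mathbf S_L(t)$ be the free wave group. We say that $u$ \emph{scatters} in the positive time direction if $\mathbf S_L(-t)\vec u(t)$ converges in $\dot H^1\times L^2$ as $t\to+\infty$. It is not known whether finite energy implies scattering, even for radial data. The available theorems need one of the following extra hypotheses.

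\paragraph{Critical Sobolev space} Dodson \cite{D1,D2} proved scattering for radial data in $\dot H^{s_p}\times\dot H^{s_p-1}$, $s_p=\frac32-\frac2{p-1}$, in the norm of that space.

\paragraph{Weighted energy} Set
\[
 E_\kappa=\int_{\Rm^3}(1+|x|^\kappa)\left(\frac12|\nabla u_0|^2+\frac12|u_1|^2+\frac1{p+1}|u_0|^{p+1}\right)dx.
\]
The conformal conservation law handles data with $E_2<\infty$; see Ginibre and Velo \cite{GV}. Without symmetry, Yang \cite{Y} reduced the exponent to any $\kappa>1$, and Shen \cite{Snr} to any $\kappa>\frac{5-p}2$ when $p>3$. For radial data Shen \cite{Sdis} reached
\[
 \kappa>\kappa_0=\kappa_0(p)=\frac{5-p}{p+1}.
\]

\paragraph{Inward energy} The closest earlier result includes the endpoint and puts the weight on only a part of the energy.

\begin{theorem}[Shen \cite{Sin}]\label{shen}
Let $u$ be a radial finite-energy solution to (CP1). Suppose that for some $\kappa\in[\kappa_0,1)$
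\[
 \int_{\Rm^3}\max\{1,|x|^\kappa\}\left(\Big|\partial_ru_0+\frac{u_0}{|x|}+u_1\Big|^2+\frac2{p+1}|u_0|^{p+1}\right)dx<\infty.
\]
Then $u$ scatters in the positive time direction. If $\kappa>\kappa_0$, then $u\in L^pL^{2p}(\Rm^+\times\Rm^3)$, and the distance to the free wave is $O(t^{-\frac{p+1}{p+3}(\kappa-\kappa_0)})$.
\end{theorem}

The later paper \cite{Shd}, which treats dimensions $3$ to $6$, arrives at the same exponent in dimension $3$. It also remarks that the inward/outward energy theory cannot lower it. We know of no result in the literature with a smaller exponent.

\subsection{Main Results}

We add to Shen's theory an almost conservation law for the difference between $u$ and a suitable free wave. It has three consequences.
\begin{itemize}
 \item Any power decay of the total energy, however slow, allows an inward decay rate strictly below $\kappa_0$.
 \item The exponent needed in the condition $E_\kappa<\infty$ falls by more than one fifth, for every $p\in[3,5)$.
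 \item Except on the boundary of the new range, the convergence to a free wave has a polynomial rate.
\end{itemize}

\begin{theorem}\label{main}
Fix $3\le p<5$. Let $0\le\nu\le\kappa\le\kappa_0$ satisfy
\begin{equation}\label{range}
 q(\kappa_0-\kappa)\le\nu\sigma,\qquad\text{where}\quad q=\frac{p(p+1)}{p+3},\quad\sigma=\frac{2(p-1-\kappa)}{p+3-(p+1)\nu}.
\end{equation}
Let $u$ be a radial finite-energy solution to (CP1) such that, as $R\to\infty$,
\begin{align}
 \int_{|x|>R}\left(\Big|\partial_ru_0+\frac{u_0}{|x|}+u_1\Big|^2+|u_0|^{p+1}\right)dx&=O(R^{-\kappa}),\label{inward}\\
 \int_{|x|>R}\left(|\nabla u_0|^2+|u_1|^2+|u_0|^{p+1}\right)dx&=o(R^{-\nu}).\label{total}
\end{align}
Then the following hold.
\begin{itemize}
 \item[(a)] There is $(v_0,v_1)\in\dot H^1\times L^2$ such that
 \[
  \lim_{t\to+\infty}\|\vec u(t)-\mathbf S_L(t)(v_0,v_1)\|_{\dot H^1\times L^2}=0.
 \]
 \item[(b)] If the inequality \eqref{range} is strict, this norm is $O(t^{-\gamma})$, where
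 \[
  \gamma=\frac{\lambda(1-\kappa_0)}{2(1+\lambda)},\qquad
  \lambda=\min\Big\{\sigma-1+\kappa,\ \frac{2}{p+1}\big(\nu\sigma-q(\kappa_0-\kappa)\big)\Big\}>0.
 \]
\end{itemize}
\end{theorem}

\begin{remark}
For $\nu=0$, condition \eqref{total} says only that the energy is finite. The case $(\kappa,\nu)=(\kappa_0,0)$ therefore contains the scattering statement of Theorem \ref{shen}, with the weighted integral replaced by a weaker tail bound.
\end{remark}

\begin{corollary}\label{cor}
Let $\kappa_1(p)$ be the smallest positive root of the quadratic polynomial
\[
 P(\kappa)=p\big(5-p-(p+1)\kappa\big)\big(p+3-(p+1)\kappa\big)-2(p+3)\kappa(p-1-\kappa).
\]
Then $\kappa_1(p)<\frac45\kappa_0(p)$, and every radial solution with $E_{\kappa_1(p)}<\infty$ scatters in both time directions.
\end{corollary}

\begin{remark}
We have $\kappa_1(3)=1-\sqrt{2/5}\approx0.368$ and $\kappa_1(4)\approx0.152$, while $\kappa_0(3)=0.5$ and $\kappa_0(4)=0.2$. For an example, take $u_0=c(1+|x|^2)^{-\alpha/2}$ and $u_1=0$, with any $c\ne0$ and
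\[
 \frac{3+\kappa_1}{p+1}<\alpha<\frac{3+\kappa_0}{p+1}.
\]
Corollary \ref{cor} applies to these data. Theorem \ref{shen} does not, since $|x|^{\kappa_0}|u_0|^{p+1}\notin L^1$. The critical theory does not apply either, since $u_0\notin L^{3(p-1)/2}\supset\dot H^{s_p}$.
\end{remark}

If only finite energy is assumed, a soft argument gives the following. It does not use radial symmetry.

\begin{theorem}\label{generic}
Let $3\le p<5$. There is a dense $G_\delta$ subset of $\mathcal X$ whose elements give solutions that scatter in both time directions.
\end{theorem}

\begin{remark}
The statement one would most like is that every finite-energy radial solution scatters. We neither prove nor disprove it, and we do not claim that \eqref{range} is optimal. We also do not extend the $L^pL^{2p}$ bound of Theorem \ref{shen} to the new range.
\end{remark}

\subsection{The idea}

\paragraph{Reduction to a flux} Let $w=ru$, $s=t+r$ and $\tau=t-r$. Let $Q(\tau)$ be the flux of potential energy through the cone $t-r=\tau$. The solution scatters if $\liminf_{\tau\to\infty}Q(\tau)=0$, so we look for large $T$ with $\int_0^TQ\,d\tau\ll T$. By the decay of the inward energy, the region $s\lesssim R$ contributes $O(R^{1-\kappa})$ to this integral. We take $T$ to be a large multiple of $R^{1-\kappa}$, and must show that the region $s\gtrsim R$ contributes no more than the first.

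\paragraph{A stronger weight} Near the light cone the inward energy stays monotone with the weight $s^{p-1}$, and a bound on this weighted energy would suffice. The weight is the endpoint of the family of multipliers introduced by Dafermos and Rodnianski \cite{DR} and applied to (CP1) by Yang \cite{Y}. For our data, however, the weighted energy may be infinite, because of the waves that come in from far away.

\paragraph{Removing the incoming wave} We subtract from $w$ the free incoming wave $v(s)$ that agrees with $w$ on an earlier cone $\tau=-S$. The difference vanishes on that cone, so none of its weighted energy enters there. We estimate the resulting errors through the $L^{p+1}$ norm of $v$, which is small by \eqref{total}. No derivative of $v$ is used.

Controlling the energy of a solution minus a free wave is an idea of Bourgain \cite{B}. It was used for wave equations by Kenig, Ponce and Vega \cite{KPV}, and a related splitting appears in Dodson's scattering proofs \cite{D1,D2}. Those decompositions are made in frequency, whereas ours is made on a light cone.

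\subsection{The Structure of This Paper}

Section 2 recalls the flux estimates and reduces scattering to the smallness of $Q$. Section 3 contains the almost conservation law. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{generic} in the appendix.

\section{Preliminary Results}

\subsection{Notations}

\paragraph{The $\lesssim$ symbol} $A\lesssim B$ means $A\le CB$. In Sections 2 and 3 the constant $C$ depends only on $p$ and on any parameters shown as subscripts.

\paragraph{Radial functions} In Sections 2--4, $u$ is a nonzero radial solution with finite energy $E$. We put $f(z)=|z|^{p-1}z$ and $F(z)=|z|^{p+1}/(p+1)$. The function $w(r,t)=ru(r,t)$ is continuous and solves
\begin{equation}\label{weq}
 w_{tt}-w_{rr}=-r^{1-p}f(w),\qquad r>0.
\end{equation}

\paragraph{Energies and flux} Following \cite{Sdis,Sin}, the inward and outward energies are
\[
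 E_\mp(t;r_1,r_2)=\pi\int_{r_1}^{r_2}e_\mp(r,t)\,dr,\qquad e_\mp=|w_r\pm w_t|^2+2r^{1-p}F(w).
\]
Their sum is denoted by $E(t;r_1,r_2)$, and $E_\mp(t)=E_\mp(t;0,\infty)$. Integration by parts gives
\[
 \int_R^\infty|w_r|^2dr=\int_R^\infty r^2|u_r|^2dr-R|u(R,t)|^2.
\]
Hence $E(t;0,\infty)=E$, and $E(t;R,\infty)$ is at most the energy of $u$ in $\{|x|>R\}$. In particular, \eqref{inward} and \eqref{total} imply
\begin{equation}\label{tails}
 E_-(0;R,\infty)=O(R^{-\kappa}),\qquad E(0;R,\infty)=o(R^{-\nu}).
\end{equation}
The potential flux through the part of the cone $t-r=\tau$ with $t>0$ is
\[
 Q(\tau)=4\pi\int_{\max\{\tau,0\}}^\infty(t-\tau)^{1-p}F(w(t-\tau,t))\,dt.
\]

\subsection{Energy Flux and Decay of Inward Energy}

\begin{proposition}[see \cite{Sdis} and Section 2 of \cite{Sin}]\label{flux}\leavevmode
\begin{itemize}
 \item[(i)] For all $\tau,s\in\Rm$ we have $Q(\tau)\le E$ and $\int_{-\infty}^s|(w_r-w_t)(s-t,t)|^2dt\lesssim E$.
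 \item[(ii)] For $R>0$ and $t\ge0$, both $Q(-R)$ and $E(t;t+R,\infty)$ are at most $E(0;R,\infty)$.
 \item[(iii)] $E_-(t)$ is nonincreasing, and $E_+(t;0,t-\tau)\le Q(\tau)+E_-(\tau)$ for $0<\tau<t$.
 \item[(iv)] $\int_\Rm\int_0^\infty r^{-p}|w|^{p+1}dr\,dt\lesssim E$.
\end{itemize}
\end{proposition}

Parts (i) and (ii) are the usual flux inequalities on light cones, and (iv) is the Morawetz estimate. Part (iii) follows from two identities recorded in \cite{Sin}: for a certain $\xi\in L^2(\Rm)$,
\begin{align*}
 E_-(\tau)&=\pi\int_\tau^\infty|\xi|^2dt'+2\pi(p-1)\int_\tau^\infty\!\!\int_0^\infty\frac{F(w)}{r^p}\,dr\,dt',\\
 E_+(t;0,t-\tau)&=\pi\int_\tau^t|\xi|^2dt'+2\pi(p-1)\int_\tau^t\!\int_0^{t'-\tau}\frac{F(w)}{r^p}\,dr\,dt'+4\pi\int_\tau^t\frac{F(w(t'-\tau,t'))}{(t'-\tau)^{p-1}}\,dt'.
\end{align*}

The next lemma is a variant of the weighted estimate in \cite{Sin}, adapted to tail bounds.

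\begin{lemma}\label{decay}
For every $t_0>0$ we have $\displaystyle E_-(t_0)\le\frac1{t_0}\int_0^{t_0}E_-(0;R,\infty)\,dR$.
\end{lemma}
\begin{proof}
Let $a(s)=\min\{1,s/t_0\}$, evaluated at $s=t+r$. For $t\ge0$ we have $a'\le a/r$. Since $p\ge3$, equation \eqref{weq} gives
\[
 (\partial_t-\partial_r)\big[a|w_r+w_t|^2\big]+(\partial_t+\partial_r)\big[2ar^{1-p}F(w)\big]=\Big(4a'-\frac{2(p-1)a}r\Big)r^{1-p}F(w)\le0
\]
in the sense of distributions. We integrate over $r>h$, $0<t<t_0$. For almost every $h>0$ this gives
\[
 \int_h^\infty e_-(r,t_0)\,dr\le\int_h^\infty a(r)e_-(r,0)\,dr+2\int_0^{t_0}h^{1-p}F(w(h,t))\,dt.
\]
By Proposition \ref{flux}(iv), the last term tends to zero along a sequence of such $h\to0$. Thus $E_-(t_0)\le\pi\int_0^\infty\min\{1,r/t_0\}e_-(r,0)\,dr$, which is the claim by Fubini's theorem.
\end{proof}

\subsection{A Criterion for Scattering}

We use the method of characteristic lines from \cite{Sdis} in the following quantitative form. Note that $1-\kappa_0=\frac{2(p-2)}{p+1}$.

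\begin{lemma}\label{criterion}
If $0<\tau_1\le T$ and $t'\ge t\ge2T$, then
\[
 \big\|\mathbf S_L(-t')\vec u(t')-\mathbf S_L(-t)\vec u(t)\big\|_{\dot H^1\times L^2}^2\lesssim_E Q(\tau_1)+E_-(\tau_1)+E(0;T,\infty)+Tt^{-(1-\kappa_0)}.
\]
\end{lemma}
\begin{proof}
Define
\[
 G_t(\tau)=\begin{cases}(w_t-w_r)(t-\tau,t),&\tau<t;\\-(w_t+w_r)(\tau-t,t),&\tau>t.\end{cases}
\]
This function depends linearly on $\vec u(t)$, and $\|\vec u(t)\|_{\dot H^1\times L^2}^2=2\pi\|G_t\|_{L^2(\Rm)}^2$. For a radial free wave the corresponding function is independent of $t$. So the left side of the lemma equals $2\pi\|G_{t'}-G_t\|_{L^2}^2$. Proposition \ref{flux}(ii) and (iii) give
\[
 \pi\int_{-\infty}^{-T}|G_t|^2d\tau\le E(0;T,\infty),\qquad\pi\int_{\tau_1}^\infty|G_t|^2d\tau\le Q(\tau_1)+2E_-(\tau_1),
\]
and the same bounds hold for $G_{t'}$. For almost every $\tau\in[-T,\tau_1]$, we integrate \eqref{weq} along the line $t-r=\tau$ and use H\"older's inequality:
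\[
 |G_{t'}(\tau)-G_t(\tau)|\le\int_{t-\tau}^\infty r^{1-p}|w(r,r+\tau)|^pdr\lesssim Q(\tau)^{\frac p{p+1}}(t-\tau)^{-\frac{p-2}{p+1}}\lesssim_Et^{-\frac{p-2}{p+1}}.
\]
Squaring and integrating over $[-T,\tau_1]$ gives the last term.
\end{proof}

\section{Weighted Energy of the Nonlinear Part}

\subsection{An Estimate in a Characteristic Rectangle}

A change of variable will turn \eqref{weq} into $W_{y\tau}=-\rho f(W)$ with $\rho\simeq1$. We first treat this equation. The conclusion below requires no bound on the derivative of the boundary value $v$.

\begin{proposition}[Almost conservation]\label{rect}
There is $\eta_0=\eta_0(p)>0$ with the following property. Let $0<T\le S$, let $\delta,A,\eps,L>0$, and let $\Omega=[0,\delta)\times[-S,T]$. Suppose that $\rho\in C^1(\Omega)$ satisfies $1\le\rho\le400$ and $\rho_y\le0$. Let $W\in C(\Omega)$, and put
\[
 v(y)=W(y,-S),\qquad Z(y,\tau)=W(y,\tau)-v(y).
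\]
Assume that $W(y,\cdot)\in H^1(-S,T)$ for each $y$, that $Z$ is differentiable in $y$, and that
\begin{gather}
 Z_y(y,\tau)=-\int_{-S}^\tau(\rho f(W))(y,\tau')\,d\tau',\qquad\sup_y\int_{-S}^T|W_\tau|^2d\tau\le A,\label{h1}\\
 \int_0^\delta|v|^{p+1}dy\le\eps,\qquad\int_{-S}^0\int_0^\delta|W|^{p+1}dy\,d\tau\le S\eps,\label{h2}\\
 \int_{-S}^T|Z(0,\tau)|^{p+1}d\tau+S^{\frac{p+3}2}\eps^{\frac{p+1}2}\le L,\label{h3}\\
 \eta:=T\delta^{\frac{p-1}{p+1}}\eps^{\frac2{p+1}}(AL)^{\frac{p-3}{p+3}}\le\eta_0.\label{h4}
\end{gather}
Then $\int_{-S}^T|Z(y,\tau)|^{p+1}d\tau\lesssim L$ for every $y\in[0,\delta)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the energy inequality.} Define
\[
 H(y,\tau)=\int_{-S}^\tau\rho F(Z)\,d\tau',\qquad J(y,\tau)=\int_{-S}^\tau\rho f(Z)\,d\tau',\qquad N=\rho\big(f(W)-f(Z)\big).
\]
By \eqref{h1} we have $Z_y=-J-\int_{-S}^\tau N\,d\tau'$. Also $\rho_y\le0$, $J_\tau=\rho f(Z)$ and $J(y,-S)=0$. Fubini's theorem therefore gives
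\begin{equation}\label{Hy}
 H_y(y,\tau)\le\int_{-S}^\tau\rho f(Z)Z_y\,d\tau'=-\frac12J(y,\tau)^2-\int_{-S}^\tau\big(J(y,\tau)-J(y,\tau')\big)N(y,\tau')\,d\tau'.
\end{equation}
For $0\le Y<\delta$ let
\[
 M(Y)=\sup_{0\le y\le Y}H(y,T)+\sup_{-S\le\tau\le T}\int_0^YJ(y,\tau)^2dy.
\]
This function is finite and continuous, and $M(0)\lesssim L$ by \eqref{h3}. Fix $Y$ and write $M=M(Y)$. All norms in $y$ below are taken over $[0,Y]$. Integrating \eqref{Hy} in $y$, we obtain
\begin{equation}\label{M1}
 M\lesssim L+\sup_\tau\int_{-S}^T\int_0^Y\big(|J(y,\tau)|+|J(y,\tau')|\big)|N(y,\tau')|\,dy\,d\tau'.
\end{equation}

\emph{Step 2: bounds for $Z$ and $J$.} For $y\le Y$ we have $\int_{-S}^T|Z|^{p+1}d\tau\lesssim M$. Since $Z(y,-S)=0$ and $Z_\tau=W_\tau$,
\begin{equation}\label{Zsup}
 |Z(y,\tau)|^{\frac{p+3}2}\lesssim\int_{-S}^T|Z|^{\frac{p+1}2}|W_\tau|\,d\tau'\lesssim(AM)^{1/2}.
\end{equation}
H\"older's inequality and $T\le S$ give $|J|\lesssim S^{\frac1{p+1}}M^{\frac p{p+1}}$. Put $\theta=\frac{2p}{(p+1)^2}$. From $\int|J|^{p+1}dy\le\sup|J|^{p-1}\int J^2dy$ we get, for every $\tau$,
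\begin{equation}\label{Jb}
 \|J(\cdot,\tau)\|_{L^2}\le M^{1/2},\qquad\|J(\cdot,\tau)\|_{L^{p+1}}\lesssim S^{\frac{p-1}{(p+1)^2}}M^{1-\theta}.
\end{equation}

\emph{Step 3: bounds for $N$.} For $\tau>0$ we use the mean value theorem, and for $\tau\le0$ we use $|Z|\le|W|+|v|$. This gives $|N|\lesssim N_1+N_2$, where
\[
 N_1=|Z|^{p-1}|v|\,\chi_{\tau>0},\qquad N_2=|v|^p+|W|^p\chi_{\tau\le0}.
\]
By \eqref{h2} and H\"older's inequality, $\|v\|_{L^2}^2\le\delta^{\frac{p-1}{p+1}}\eps^{\frac2{p+1}}$. Together with \eqref{Zsup} this yields
\begin{equation}\label{N1}
 \Big(\int_0^T\|N_1(\cdot,\tau)\|_{L^2}d\tau\Big)^2\le T\,\|v\|_{L^2}^2\,\sup_{y\le Y,\,\tau}|Z|^{p-3}\,\sup_{y\le Y}\int_0^T|Z|^{p+1}d\tau\lesssim\eta\Big(\frac ML\Big)^{\frac{p-3}{p+3}}M.
\end{equation}
Using \eqref{h2} again, and H\"older's inequality in $\tau$, we have
\begin{equation}\label{N2}
 \int_{-S}^T\|N_2(\cdot,\tau)\|_{L^{(p+1)/p}}\,d\tau\lesssim S\eps^{\frac p{p+1}}.
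\end{equation}

\emph{Step 4: continuity argument.} By \eqref{h3},
\[
 S^{\frac{p-1}{(p+1)^2}}\cdot S\eps^{\frac p{p+1}}=\Big(S^{\frac{p+3}2}\eps^{\frac{p+1}2}\Big)^\theta\le L^\theta.
\]
We apply H\"older's inequality in $y$ to \eqref{M1} and insert \eqref{Jb}, \eqref{N1} and \eqref{N2}:
\[
 M\lesssim L+\eta^{1/2}\Big(\frac ML\Big)^{\frac{p-3}{2(p+3)}}M+L^\theta M^{1-\theta}.
\]
Young's inequality absorbs the last term. Hence there is $C=C(p)\ge1$ such that $M(0)\le CL$ and
\[
 M(Y)\le CL+C\eta^{1/2}\Big(\frac{M(Y)}L\Big)^{\frac{p-3}{2(p+3)}}M(Y),\qquad0\le Y<\delta.
\]
If $\eta_0$ is small enough, then $M(Y)\le3CL$ implies $M(Y)\le2CL$. By continuity, $M(Y)\le2CL$ for all $Y<\delta$.
\end{proof}

\subsection{Integral of the Flux}

We now return to the solution $u$. Define
\[
 I(R)=\int_0^{2R}E_-(t)\,dt,\qquad\eps(S)=\frac1S\int_0^SE(0;r,\infty)\,dr.
\]

\begin{proposition}\label{key}
There is $c=c(p)>0$ with the following property. Let $0<T\le S\le R/2$, and put
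\begin{equation}\label{Ldef}
 L=R^{p-2}\big(I(R)+S\eps(S)\big)+S^{\frac{p+3}2}\eps(S)^{\frac{p+1}2}.
\end{equation}
Suppose that
\begin{equation}\label{small}
 TR^{-\frac{(p-2)(p-1)}{p+1}}\eps(S)^{\frac2{p+1}}(EL)^{\frac{p-3}{p+3}}\le c.
\end{equation}
Then $\displaystyle\int_0^TQ(\tau)\,d\tau\lesssim R^{2-p}L$.
\end{proposition}

\begin{proof}
Write $\eps=\eps(S)$ and $\tilde w(s,\tau)=w(r,t)$, where $r=\frac{s-\tau}2$ and $t=\frac{s+\tau}2$. In the region $s\ge R$, $|\tau|\le S$ we have $t>0$ and $s/4\le r\le3s/4$. Equation \eqref{weq} reads $\tilde w_{s\tau}=-\frac14r^{1-p}f(\tilde w)$ there, with a continuous right side. So $\tilde w(s,\tau)-\tilde w(s,-S)$ is $C^1$ in $s$, and
\begin{equation}\label{ws}
 \partial_s\big[\tilde w(s,\tau)-\tilde w(s,-S)\big]=-\frac14\int_{-S}^\tau r^{1-p}f(\tilde w)\,d\tau'.
\end{equation}
Proposition \ref{flux}(ii) and the monotonicity of $E(0;r,\infty)$ in $r$ give
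\begin{equation}\label{past}
 Q(-S)\le\eps,\qquad\int_{-S}^0Q(\tau)\,d\tau\le S\eps.
\end{equation}
The inward energy controls the potential energy, so
\begin{equation}\label{slab}
 \iint_{0<t<2R,\ r>0}r^{1-p}|\tilde w|^{p+1}ds\,d\tau\lesssim I(R).
\end{equation}
The rectangle $[R,2R]\times[-S,T]$ lies in $\{0<t<2R\}$. By \eqref{past} and \eqref{slab},
\[
 \frac1R\int_R^{2R}\int_{-S}^T|\tilde w(s,\tau)-\tilde w(s,-S)|^{p+1}d\tau\,ds\lesssim R^{p-2}\big(I(R)+S\eps\big)\le L.
\]
We can therefore choose $s_0\in[R,2R]$ such that
\begin{equation}\label{s0}
 \int_{-S}^T|\tilde w(s_0,\tau)-\tilde w(s_0,-S)|^{p+1}d\tau\lesssim L.
\end{equation}

For $s\ge s_0$ and $-S\le\tau\le T$ define
\[
 y=\int_{s_0}^s(s'+S)^{1-p}ds',\qquad W(y,\tau)=\tilde w(s,\tau),\qquad\rho=2^{p-3}\Big(1+\frac{S+\tau}{s-\tau}\Big)^{p-1}.
\]
The variable $y$ ranges over $[0,\delta)$, where $\delta=\frac{(s_0+S)^{2-p}}{p-2}\le R^{2-p}$, and we have
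\[
 \rho\,dy=\tfrac14r^{1-p}ds.
\]
Since $0\le\frac{S+\tau}{s-\tau}\le2$, we have $1\le\rho\le324$. Since $S+\tau\ge0$, we also have $\rho_y\le0$.

We apply Proposition \ref{rect} with $A,\eps,L$ replaced by multiples of $E,\eps,L$, the factors depending only on $p$. Condition \eqref{h1} follows from \eqref{ws} and Proposition \ref{flux}(i). Conditions \eqref{h2}, \eqref{h3} and \eqref{h4} follow from \eqref{past}, from \eqref{Ldef} and \eqref{s0}, and from \eqref{small}, respectively. We conclude that
\[
 \int_0^T\int_{s_0}^\infty r^{1-p}|\tilde w|^{p+1}ds\,d\tau\lesssim\int_0^\delta\int_0^T\big(|Z|^{p+1}+|v|^{p+1}\big)d\tau\,dy\lesssim\delta L+T\eps.
\]
The remaining region $\{0<\tau<T,\ \tau<s<s_0\}$ is covered by \eqref{slab}. Hence
\[
 \int_0^TQ(\tau)\,d\tau\lesssim\delta L+T\eps+I(R)\lesssim R^{2-p}L.\qedhere
\]
\end{proof}

\section{Proof of Main Theorem}

In Subsections 4.1--4.3, $u,\kappa,\nu$ are as in Theorem \ref{main}. Constants may now depend on $u,p,\kappa,\nu$, but not on $R$ or on the parameter $\Lambda$ introduced below. Since $\nu\le\kappa\le\frac12$, Lemma \ref{decay} and \eqref{tails} give
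\begin{equation}\label{rates}
 E_-(t)\lesssim t^{-\kappa},\qquad I(R)\lesssim R^{1-\kappa},\qquad\eps(S)=o(S^{-\nu})\quad(S\to\infty).
\end{equation}

\subsection{Choice of Parameters}

\begin{lemma}\label{exp}
We have $1-\kappa\le\sigma<1$ and $\sigma(1-\nu)\le1-\kappa$. If $\nu>0$, then $\sigma>1-\kappa$.
\end{lemma}
\begin{proof}
Let $D=p+3-(p+1)\nu>0$. Direct computation gives
\[
 D(1-\sigma)=(p+1)(\kappa_0-\nu)+2\kappa,\qquad D(\sigma-1+\kappa)=(p+1)\big[\nu(1-\kappa)-(\kappa_0-\kappa)\big].
\]
The first quantity is positive, so $\sigma<1$. Since $q\ge2$ and $\kappa\le\frac12$, condition \eqref{range} gives
\[
 \kappa_0-\kappa\le\nu\sigma/2\le\nu(1-\kappa),
\]
and the last inequality is strict if $\nu>0$. This proves both lower bounds for $\sigma$. Finally,
\[
 (p+1)\sigma(1-\nu)=2(p-1-\kappa)-2\sigma\le2(p-2)=(p+1)(1-\kappa_0)\le(p+1)(1-\kappa).\qedhere
\]
\end{proof}

We will use Proposition \ref{key} with $S=\Lambda R^\sigma$, where $\Lambda\ge1$ is fixed and $R\to\infty$. Then $S\le R/2$ for large $R$. By \eqref{rates}, Lemma \ref{exp} and the definition of $\sigma$,
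\[
 S\eps(S)=o(R^{1-\kappa}),\qquad S^{\frac{p+3}2}\eps(S)^{\frac{p+1}2}=o(R^{p-1-\kappa}).
\]
So, once $R$ is large in terms of $\Lambda$, the number \eqref{Ldef} satisfies $L\lesssim R^{p-1-\kappa}$. Next we use the identity
\[
 (1-\kappa)-\frac{(p-2)(p-1)}{p+1}+\frac{(p-1-\kappa)(p-3)}{p+3}=\frac{2p}{p+3}(\kappa_0-\kappa)=\frac{2q}{p+1}(\kappa_0-\kappa).
\]
It shows that the left side of \eqref{small} is
\begin{equation}\label{small2}
 \frac T{R^{1-\kappa}}\cdot o\Big(R^{-\frac2{p+1}(\nu\sigma-q(\kappa_0-\kappa))}\Big).
\end{equation}
If $T=T(R)\le S$ is chosen so that \eqref{small2} tends to zero, Proposition \ref{key} gives
\begin{equation}\label{Qint}
 \int_0^TQ(\tau)\,d\tau\lesssim R^{1-\kappa}\qquad\text{for all large }R.
\end{equation}

\subsection{Proof of Scattering Part}

Fix $\Lambda\ge1$, and take $S=\Lambda R^\sigma$ and $T=\Lambda R^{1-\kappa}$. Then $T\le S$ by Lemma \ref{exp}, and \eqref{small2} tends to zero by \eqref{range}. For large $R$, estimate \eqref{Qint} provides $\tau_1\in[T/2,T]$ with $Q(\tau_1)\lesssim\Lambda^{-1}$. Lemma \ref{criterion} now gives
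\[
 \limsup_{t,t'\to\infty}\big\|\mathbf S_L(-t')\vec u(t')-\mathbf S_L(-t)\vec u(t)\big\|_{\dot H^1\times L^2}^2\lesssim\Lambda^{-1}+E_-(T/2)+E(0;T,\infty).
\]
Condition \eqref{range} forces $\kappa>0$, so the last two terms tend to zero as $R\to\infty$. We then let $\Lambda\to\infty$. Thus $\mathbf S_L(-t)\vec u(t)$ has a limit $(v_0,v_1)$, which proves (a).

\subsection{Proof of Convergence Rate}

If \eqref{range} is strict, then $\nu>0$, and $\lambda>0$ by Lemma \ref{exp}. Take $S=R^\sigma$ and $T=R^{1-\kappa+\lambda}$. By the definition of $\lambda$, we have $T\le S$ and \eqref{small2} tends to zero. So for every large $T$, estimate \eqref{Qint} provides $\tau_1\in[T/2,T]$ with
\[
 Q(\tau_1)\lesssim R^{-\lambda}\le T^{-\lambda}.
\]
Since $\lambda\le\nu\le\kappa$, we also have $E_-(\tau_1)+E(0;T,\infty)\lesssim T^{-\lambda}$. Letting $t'\to\infty$ in Lemma \ref{criterion}, we obtain
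\[
 \|\vec u(t)-\mathbf S_L(t)(v_0,v_1)\|_{\dot H^1\times L^2}^2\lesssim T^{-\lambda}+Tt^{-(1-\kappa_0)},\qquad t\ge2T.
\]
For large $t$ we may choose $T=t^{(1-\kappa_0)/(1+\lambda)}$. This proves (b).

\subsection{Proof of Corollary \ref{cor}}

We have $P(0)>0$. At $\kappa=\frac45\kappa_0$ we have $\kappa\le\frac{5-p}5$, so $p-1-\kappa\ge\frac{6p-10}5$. Substituting this bound gives
\[
 P\big(\tfrac45\kappa_0\big)\le\frac{5-p}{25(p+1)}\big(9p^3-44p^2-69p+240\big).
\]
The cubic polynomial is convex on $[3,5]$, with values $-120$ and $-80$ at the endpoints. It is therefore negative on this interval, and $0<\kappa_1<\frac45\kappa_0$.

For $\nu=\kappa$, condition \eqref{range} is equivalent to $P(\kappa)\le0$, so it holds for $\nu=\kappa=\kappa_1$. If $E_{\kappa_1}<\infty$, then \eqref{total} holds by dominated convergence. Condition \eqref{inward} follows, because its left side is comparable to $E_-(0;R,\infty)\le E(0;R,\infty)$. We apply Theorem \ref{main} to $u(x,t)$ and to $u(x,-t)$.

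\section{Appendix}

Here we prove Theorem \ref{generic}, so solutions are no longer assumed radial. By time reversal and Baire's theorem it suffices to treat $t\to+\infty$. We use three known facts.
\begin{itemize}
 \item[(A)] For fixed $t$, the map $(u_0,u_1)\mapsto\vec u(t)$ is continuous from $\mathcal X$ to $\dot H^1\times L^2$. This follows from the subcritical local theory (see Section 4.2 of \cite{Sin}) and conservation of energy.
 \item[(B)] The energy flux through a forward light cone is at most $E$. Hence, for $B>0$,
 \[
  \iint_{t>0,\ ||x|-t|\le B}|u|^{p+1}dx\,dt\lesssim_pBE.
 \]
 \item[(C)] For data in $C_c^\infty\times C_c^\infty$ the solution scatters \cite[Theorem 1.1]{Y}. Its potential energy tends to zero by the conformal conservation law \cite{GV}.
\end{itemize}

Let $\phi$ be a free wave with data in $C_c^\infty\times C_c^\infty$, supported in $\{|x|\le B\}$. By Kirchhoff's formula, $\phi_t$ is supported in $\{||x|-t|\le B\}$ and $|\phi_t|\lesssim_\phi1/t$ for $t>0$. Thus $\int_t^\infty\!\int|\phi_t|^{p+1}dx\,dt'\lesssim_{p,\phi}t^{2-p}$ for $t\ge1$. Put
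\[
 \ell_t=\big\langle\mathbf S_L(-t)\vec u(t),\vec\phi(0)\big\rangle_{\dot H^1\times L^2}.
\]
Duhamel's formula, H\"older's inequality and (B) give, for $t'>t\ge1$,
\[
 |\ell_{t'}-\ell_t|=\Big|\int_t^{t'}\!\!\int_{\Rm^3}f(u)\phi_t\,dx\,dt''\Big|\lesssim_{p,\phi}E^{\frac p{p+1}}t^{-\frac{p-2}{p+1}}.
\]
So $\ell_t$ converges as $t\to\infty$, uniformly for data in bounded subsets of $\mathcal X$. Since $\mathbf S_L(-t)\vec u(t)$ is bounded, it has a weak limit $V=V(u_0,u_1)$ in $\dot H^1\times L^2$.

By (A) and uniform convergence, each $\langle V,\vec\phi(0)\rangle$ is a continuous function on $\mathcal X$. The norm $\|V\|$ is a supremum of such functions, so it is lower semicontinuous. Consequently
\[
 \mathcal D=E-\tfrac12\|V\|_{\dot H^1\times L^2}^2
\]
is nonnegative and upper semicontinuous on $\mathcal X$. The set $\{\mathcal D=0\}=\bigcap_n\{\mathcal D<1/n\}$ is therefore a $G_\delta$. By (C) it contains $C_c^\infty\times C_c^\infty$, so it is dense.

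If $\mathcal D=0$, then $\|\mathbf S_L(-t)\vec u(t)\|^2\le2E=\|V\|^2$ for all $t$. The weak convergence to $V$ is then strong, which means that $u$ scatters. \qed

\end{document}
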